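\documentclass{article}

\usepackage{amsmath,amssymb,amsthm,dsfont}
\usepackage[a4paper]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\VK}{\mathcal{V}(\mathcal{K})}
\newcommand{\one}{\mathds{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title{On functions of almost bounded variation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Aistleitner, Pausinger, Svane and Tichy asked whether bounded variation with respect to convex sets passes from a function to its reciprocal. We prove that, in every dimension, the Koksma--Hlawka inequality does so with only a logarithmic loss. In fact, the functions that obey this inequality for the isotropic discrepancy $J$ up to a power of $\log(2/J)$ form an algebra which is closed under all smooth operations. The main step is the error bound $O(n^dJ\log^{d+1}(2/J))$ for \emph{every} piecewise smooth function on $[0,1]^d$ whose discontinuities lie on $n$ convex hypersurfaces. For a union of $n$ convex sets, this replaces the exponential factor of inclusion--exclusion by a polynomial one. The exponent $d$ is optimal.
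\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec1}

An inequality of Koksma--Hlawka type turns information about the distribution of a point set into an error bound for a whole class of integrands. It is most useful when this class is closed under the operations by which integrands are built from one another. For points $P=(x_1,\dots,x_N)$ in $[0,1]^d$, write
\[
E(f,P)=\frac1N\sum_{j=1}^N f(x_j)-\int_{[0,1]^d}f(x)\,dx .
\]
The classical inequality \cite{Hla61} bounds $|E(f,P)|$ by the star discrepancy of $P$ times the Hardy--Krause variation of $f$. The functions for which this variation is finite form a Banach algebra, by a theorem of Bl\"umlinger and Tichy \cite{BluTic89}. Bl\"umlinger \cite{Blu89} showed that this algebra contains the reciprocal of each of its members that is bounded away from zero, and used this to find its maximal ideals.

The classical inequality says nothing about integrands that jump along a curved surface. For these one turns to the \emph{isotropic discrepancy}
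\[
J(P)=\sup_{K\text{ convex}}|E(\one_K,P)|,
\]
whose smallest possible order is $N^{-2/(d+1)}$, apart from logarithmic factors, by results of Schmidt \cite{Sch75}, Stute \cite{Stu77} and Beck \cite{Bec88}. Building on work of Harman \cite{Har10}, Pausinger and Svane \cite{PauSva15} defined the $\K$-variation $V_\K(f)$ and proved that
\begin{equation}\label{kh}
|E(f,P)|\le V_\K(f)\,J(P).
\end{equation}
Aistleitner, Pausinger, Svane and Tichy \cite{APST17} showed that the space $\VK$ of functions of bounded $\K$-variation is a Banach algebra containing the Hardy--Krause class. They asked whether Bl\"umlinger's result on reciprocals carries over to it.

The difficulty can already be seen for sets. Inclusion--exclusion bounds the discrepancy of a union of $n$ convex sets by $2^nJ(P)$, and exponential factors of this kind make the series for $1/f$ diverge. Approximation by boxes, as in Niederreiter and Wills \cite{NieWil75}, gives $O(nJ(P)^{1/d})$ instead, which gives up most of the rate of convergence. The inequality of Brandolini, Colzani, Gigante and Travaglini \cite{BCGT13} applies to arbitrary domains, but its discrepancy depends on the domain. Short inclusion--exclusion formulas are known for balls \cite{NaiWyn92,Ede95} and have recently been studied for translates of one convex body \cite{SheTar26}. The formula of Goaoc, Matou\v{s}ek, Pat\'ak, Safernov\'a and Tancer \cite{GMPST15} applies to all sets. Its size, however, is bounded in terms of the number of regions of the Venn diagram, and $n$ convex sets in the plane can have $2^n$ such regions.

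Our first aim is to remove the exponential factor for \emph{arbitrary} convex sets, in every dimension. In Section~\ref{sec3} we prove that
\begin{equation}\label{intro1}
|E(f,P)|\le C_d\,n^d\,J(P)\log^{d+1}\frac{2}{J(P)}
\end{equation}
whenever $f$ and its first two derivatives are bounded by one away from the boundaries of $n$ convex sets. The sets need not be smooth, and their boundaries may cross or touch in any way. The idea is that near any given point, a neighbourhood avoiding all $n$ boundaries can be read off from only $d$ of the sets. In Section~\ref{sec4} we show that the exponent of $n$ cannot be lowered.

Our second aim is the algebraic theory. In Section~\ref{sec5} we prove that $|f|\ge\gamma>0$ implies
\begin{equation}\label{intro2}
|E(1/f,P)|\le \frac{C_d}{\gamma}\Big(1+\frac{V_\K(f)}{\gamma}\Big)^{d}J(P)\log^{2d+1}\frac{2}{J(P)},
\end{equation}
again with the optimal exponent $d$. More generally, the class of \emph{all} functions that satisfy \eqref{kh} up to a power of the logarithm is closed under products, reciprocals and smooth compositions, and we describe its maximal ideals. Because of the logarithm, \eqref{intro2} does not decide whether $1/f$ itself belongs to $\VK$. It shows that, as far as numerical integration is concerned, at most a logarithmic factor depends on the answer.

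\section{Two notions of variation}
\label{sec2}

Throughout, $C$ and $c$ are positive constants that depend only on $d$ and may change from line to line. We write $\lambda$ for Lebesgue measure on $[0,1]^d$, $B$ for the closed unit ball, and $u$ for a unit vector. Functions on the cube are bounded and Lebesgue measurable. Measures on the cube are sums of a finitely supported and an absolutely continuous signed measure, so every convex set is measurable. We put
\[
\disc(\nu)=\sup_{K\text{ convex}}|\nu(K)|,
\]
and $J(\mu)=\disc(\mu-\lambda)$ for a probability measure $\mu$. Point sets are finite and may have repeated points. If $\mu_P$ is the empirical measure of $P$, then $J(P)=J(\mu_P)$ and $1/N\le J(P)\le1$.

\subsection{$\K$-variation}

{\bf Definition.} A \emph{simple function} has the form $\alpha_0+\sum_{i=1}^m\alpha_i\one_{K_i}$ with convex sets $K_i$. Its weight is the infimum of $\sum_{i\ge1}|\alpha_i|$ over all such representations. The $\K$-variation $V_\K(f)$ of \cite{PauSva15} is the infimum of all $V$ such that $f$ is a uniform limit of simple functions of weight at most $V$. Inequality \eqref{kh} holds for simple functions by the triangle inequality, and it passes to uniform limits.

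\subsection{Variation at a finite resolution}

Our second notion is defined directly by the inequality that it should satisfy.

\begin{defi}
For an integer $M\ge2$, the variation at resolution $M$ of a real or complex function $f$ is
\[
V_M(f)=\sup_P\frac{|E(f,P)|}{J(P)+1/M}.
\]
A real function has \emph{almost bounded variation} if $V_M(f)=O(\log^AM)$ for some $A\ge0$. The space of these functions is denoted by $\W$.
\end{defi}

Each $V_M$ is a finite seminorm, and $V_M(f)$ increases with $M$. By \eqref{kh} we have $V_M(f)\le V_\K(f)$, so $\VK\subseteq\W$. A real function $f$ lies in $\W$ if and only if there are $A,A'\ge0$ such that
\[
|E(f,P)|\le A'J(P)\log^A\frac2{J(P)}\qquad\text{for all }P.
\]
For one direction take $M=\lceil2/J(P)\rceil$. For the other, note that $t\log^A(2/t)=O((t+1/M)\log^AM)$ for $0<t\le1$.

\medskip
{\bf Passing to a grid.} For a non-empty convex set $K\subseteq[0,1]^d$ and $0<r\le\sqrt d$, the sets
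\[
K^{+r}=\{x:\dist(x,K)\le r\},\qquad K^{-r}=\{x:x+rB\subseteq\operatorname{int}K\}
\]
are convex. Their difference contains all points within distance $r$ of $\partial K$. Since the surface area of convex sets is monotone under inclusion,
\begin{equation}\label{shell}
\lambda(K^{+r}\setminus K^{-r})\le Cr .
\end{equation}
If a probability measure $\mu'$ arises from $\mu$ by moving mass over distances at most $r$, then $\mu(K^{-r})\le\mu'(K)\le\mu(K^{+r})$. Therefore
\begin{equation}\label{move}
|J(\mu')-J(\mu)|\le Cr.
\end{equation}

Partition the cube into $M^d$ cells of side $1/M$, and let $X_M$ be the set of their centres. We write $[x]$ for the centre of the cell containing $x$, and $f_M$ for the function on $X_M$ given by the averages of $f$ over the cells.

\begin{lem}\label{sample}
Let $\nu$ be a signed measure on $X_M$ with total mass zero and $|\nu(\{x\})|\le1$ for all $x$, and let $f$ be a function on the cube. Then there are point sets $P_N$ such that
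\[
E(f,P_N)\to M^{-d}\int f_M\,d\nu
\]
and such that $J(P_N)$ converges to a number between $M^{-d}\max_x|\nu(\{x\})|$ and $M^{-d}\disc(\nu)$.
\end{lem}

\begin{proof}
Let $\mu$ be the probability measure with density $1+\nu(\{[x]\})$. For a convex set $K$, the number $M^d(\mu-\lambda)(K)$ is the average of $\nu(K-z)$ over $z\in[-\frac1{2M},\frac1{2M}]^d$. Hence $J(\mu)\le M^{-d}\disc(\nu)$, and single cells give the stated lower bound for $J(\mu)$.

Let $P_N$ consist of the first $N$ terms of a sequence of independent samples from $\mu$. Almost surely $E(f,P_N)$ has the stated limit, and for each $M'$ the frequency of every cell of side $1/M'$ converges to its $\mu$-measure. Rounding $\mu$ and $\mu_{P_N}$ to $X_{M'}$ and using \eqref{move}, we get $\limsup_N|J(P_N)-J(\mu)|\le C/M'$ for every $M'$.
\end{proof}

We also record a fact about integer points. If $S\subseteq\{0,\dots,M-1\}^d$ is non-empty and $y\in\{0,\dots,M-1\}^d$ is not in its affine hull, then
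\begin{equation}\label{gram}
\dist(y,\operatorname{aff}S)\ge(dM)^{1-d}.
\end{equation}
Indeed, the squared distance is a quotient of two Gram determinants. The numerator is a positive integer, and the denominator is at most $(dM^2)^{d-1}$.

\section{A Koksma--Hlawka inequality for piecewise smooth functions}
\label{sec3}

In this section we prove \eqref{intro1}. Let $n\ge1$, let $K_1,\dots,K_n\subseteq[0,1]^d$ be convex, and put
\[
\Omega=(0,1)^d\setminus(\partial K_1\cup\dots\cup\partial K_n).
\]
We call $f:[0,1]^d\to[-1,1]$ \emph{admissible} if it is of class $C^2$ on $\Omega$ and its partial derivatives of orders one and two are bounded by one there. Its values on different components of $\Omega$ need not be related.

\begin{thm}\label{main}
For every admissible function $f$ and every point set $P$,
\[
|E(f,P)|\le Cn^dJ(P)\log^{d+1}\frac2{J(P)}.
\]
\end{thm}

In particular, the bound holds for the indicator function of every Boolean combination of $K_1,\dots,K_n$. It also holds for every union of components of $\Omega$, although there may be infinitely many components even when $n=2$. On a grid, the same proof gives an exact inclusion--exclusion formula.

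\begin{thm}\label{grid}
Let $g$ be a real or complex function on $X_M$ whose value at $x$ depends only on which of the sets $K_1,\dots,K_n$ contain $x$. Then every signed measure $\nu$ on $X_M$ satisfies
\begin{equation}\label{griddual}
\Big|\int g\,d\nu\Big|\le Cn^d(\log M)^{d+1}\max|g|\,\disc(\nu).
\end{equation}
Consequently, $g=\sum_i\alpha_i\one_{A_i}$ on $X_M$ for some convex sets $A_i$ and coefficients with
\[
\sum_i|\alpha_i|\le Cn^d(\log M)^{d+1}\max|g|.
\]
\end{thm}

\begin{rem}
Unlike the formulas of \cite{NaiWyn92,Ede95,GMPST15}, this one is not restricted to intersections of the given sets. The convex sets in our proof are level sets of auxiliary convex functions.
\end{rem}

A convex set and its closure have the same boundary. In what follows we may therefore take the $K_j$ to be closed and non-empty. We add $K_0=[0,1]^d$ to the list, and for $0<\delta\le1/2$ we let $\Omega_\delta$ be the set of points of the cube at distance at least $\delta$ from each of $\partial K_0,\dots,\partial K_n$. Both theorems will follow from the next statement.

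\begin{prop}\label{key}
There is a smooth function $\psi:\R^d\to[0,1]$, with compact support in $\Omega$ and equal to one on $\Omega_\delta$, such that
\[
\Big|\int f\psi\,d\nu\Big|\le Cn^d\log^{d+1}(1/\delta)\disc(\nu)
\]
for all admissible $f$ and all signed measures $\nu$.
\end{prop}

The proof needs three lemmas, the first of which concerns a single convex set. Let $L$ be a bounded open convex set with support function $h_L(u)=\sup_{y\in L}\ip yu$. For $x\in L$, define the norm
\begin{equation}\label{macbeath}
\|v\|_{L,x}=\inf\{t>0:x\pm v/t\in L\}=\max_u\frac{|\ip uv|}{h_L(u)-\ip xu}.
\end{equation}
Its open unit ball centred at $x$ is the Macbeath region $L\cap(2x-L)$; see \cite{Mac52,BarLar88}. By the first expression, the norm belonging to a finite intersection is the maximum of the individual norms.

The next lemma writes a function that is smooth at the scale of these regions as a difference of two convex functions. Its proof uses the universal barrier of Nesterov and Nemirovskii \cite{NesNem94}. The estimate for the Hessian of the barrier is known, but we include the short computation. We write $\partial_v$ for the derivative in direction $v$.

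\begin{lem}\label{barrier}
Suppose that $\diam L\le9\sqrt d$. Let $g\in C^2(\R^d)$ be supported in $\{x\in L:\dist(x,\partial L)\ge\delta/2\}$, with $|g|\le1$ and $|\partial_v^2g(x)|\le\|v\|_{L,x}^2$ for all $x\in L$ and $v\in\R^d$. Then every signed measure $\nu$ satisfies
\[
\Big|\int g\,d\nu\Big|\le C\log(1/\delta)\disc(\nu).
\]
\end{lem}

\begin{proof}
For $x\in L$ put $s(x,u)=h_L(u)-\ip xu$, which lies between $\dist(x,\partial L)$ and $\diam L$. With the uniform probability measure on the unit sphere, define
\[
F(x)=\log\int\Big(\frac{\diam L}{s(x,u)}\Big)^d\,du .
\]
Then $0\le F\le C\log(1/\delta)$ on the support of $g$.

Fix $x$ and $v$. Let $\xi=\ip uv/s(x,u)$, where $u$ is random with density proportional to $s(x,u)^{-d}$. Differentiating twice gives
\[
\partial_v^2F(x)=d(d+1)\,\Ex\xi^2-d^2(\Ex\xi)^2\ge d\,\Ex\xi^2.
\]
Let $Q$ be the polar body of $L-x$; its radial function is $1/s(x,\cdot)$. In polar coordinates, the average of $\ip zv^2$ over $z\in Q$ equals $\frac d{d+2}\Ex\xi^2$. By \eqref{macbeath}, the maximum of $|\ip zv|$ on $Q$ is $\|v\|_{L,x}$. If it is attained at $z_0$, then $|\ip zv|\ge\frac12\|v\|_{L,x}$ on the subset $\frac34z_0+\frac14Q$ of $Q$, which has relative volume $4^{-d}$. Hence
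\[
\partial_v^2F(x)\ge4^{-d-1}\|v\|_{L,x}^2.
\]

It follows that $U=4^{d+1}F$ and $U+g$ are convex on $L$. On the support of $g$, both take values in an interval $[-1,R]$ with $R\le C\log(1/\delta)$, and elsewhere they coincide. Thus
\[
g=\int_{-1}^R\big(\one_{\{x\in L:\,U(x)\le t\}}-\one_{\{x\in L:\,U(x)+g(x)\le t\}}\big)\,dt .
\]
All the sets in this formula are convex, and integrating against $\nu$ proves the lemma.
\end{proof}

Next we define a norm that takes account of all the sets $K_j$, both from the inside and from the outside. Put
\[
\rho_j(x)=\dist(x,K_j),\qquad s_j(x,u)=h_{K_j}(u)-\ip xu+2\rho_j(x).
\]
The quantity $\max_u(\ip xu-h_{K_j}(u))$ equals $\rho_j(x)$ if $x\notin K_j$, and $-\dist(x,\partial K_j)$ if $x\in K_j$. In both cases,
\begin{equation}\label{mins}
\min_us_j(x,u)=\dist(x,\partial K_j)\ge\rho_j(x).
\end{equation}
For $x\in\Omega$ we can therefore define
\[
\|v\|_x=\max_{0\le j\le n}\ \max_u\frac{|\ip uv|}{s_j(x,u)}.
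\]
We have $\|v\|_x\ge|v|/(3\sqrt d)$ on $\Omega$, and $\|v\|_x\le|v|/\delta$ on $\Omega_\delta$.

\begin{lem}\label{slow}
If $x\in\Omega$ and $\|y-x\|_x\le1/6$, then $y\in\Omega$ and $\frac12\|v\|_x\le\|v\|_y\le2\|v\|_x$ for all $v$.
\end{lem}

\begin{proof}
Fix $j$. We have $|\ip{y-x}u|\le s_j(x,u)/6$ and
\[
\ip yu-h_{K_j}(u)=2\rho_j(x)-s_j(x,u)+\ip{y-x}u .
\]
If $\rho_j(x)=0$, the right-hand side is negative for all $u$, so $\rho_j(y)=0$. If $\rho_j(x)>0$, then by \eqref{mins} its maximum over $u$ lies between $\frac56\rho_j(x)$ and $\frac76\rho_j(x)$. In either case $|\rho_j(y)-\rho_j(x)|\le\rho_j(x)/6$, and so
\[
|s_j(y,u)-s_j(x,u)|\le\tfrac16s_j(x,u)+\tfrac13\rho_j(x)\le\tfrac12s_j(x,u).
\]
This gives the comparison of the norms. By \eqref{mins} it also shows that $y$ lies on none of the boundaries, and $\rho_0(y)=0$ shows that $y$ lies in the cube.
\end{proof}

The following lemma is the source of the factor $n^d$.

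\begin{lem}\label{basis}
There is a family $\mathcal L$ of at most $Cn^d\log^d(1/\delta)$ open convex sets of diameter at most $9\sqrt d$ with the following property. For each $x\in\Omega_\delta$ there are vectors $w_1,\dots,w_d$ and a set $L(x)\in\mathcal L$ containing $x$ such that $\dist(x,\partial L(x))\ge\delta$ and, for all $v$,
\begin{align}
\max_i|\ip{w_i}v|&\le\|v\|_x\le d\max_i|\ip{w_i}v|,\label{auerbach}\\
\|v\|_{L(x),x}&\le\|v\|_x\le3d\,\|v\|_{L(x),x}.\label{compare}
\end{align}
\end{lem}

\begin{proof}
We use Auerbach's choice of a basis. The vectors $u/s_j(x,u)$ form a compact set that spans $\R^d$. Choose $d$ of them, say $w_i=u_i/s_{j_i}(x,u_i)$, whose determinant has maximal absolute value. By Cramer's rule, every vector of the set is a linear combination of the $w_i$ with coefficients in $[-1,1]$. This proves \eqref{auerbach}.

Put $r_j=0$ if $x\in K_j$. Otherwise let $r_j$ be the integer power of two with $2\rho_j(x)\le r_j<4\rho_j(x)$. Let $L_j$ be the interior of $K_j+r_jB$. By \eqref{mins},
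\[
s_j(x,u)\le h_{L_j}(u)-\ip xu\le s_j(x,u)+2\rho_j(x)\le3s_j(x,u).
\]
Hence $x\in L_j$, $\dist(x,\partial L_j)\ge\delta$ and $\|v\|_{L_j,x}\le\|v\|_x$ for all $j$. Moreover, $\|v\|_{L_{j_i},x}\ge|\ip{w_i}v|/3$. Thus $L(x)=L_{j_1}\cap\dots\cap L_{j_d}$ satisfies \eqref{compare}.

The set $L(x)$ is determined by the $d$ pairs $(j_i,r_{j_i})$. Each $r_j$ is zero or a power of two between $2\delta$ and $4\sqrt d$. This gives the bounds for the diameter and for the number of sets that occur.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
We construct the usual partition of unity for a slowly varying norm; compare \cite[Section 1.4]{Hor83}. Put $t=1/(60d)$ and $B_x=\{y:\|y-x\|_x<t\}$. Choose a maximal family of points $x_1,x_2,\dots$ in $\Omega_\delta$ whose sets $B_{x_a}$ are pairwise disjoint. The family is finite, because each $B_{x_a}$ contains a Euclidean ball of radius $t\delta$.

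For each $x\in\Omega_\delta$ there are an index $a$ and a point $z\in B_x\cap B_{x_a}$. By Lemma~\ref{slow},
\begin{equation}\label{cover}
\|x-x_a\|_{x_a}\le t+\|x-z\|_{x_a}\le t+2\|x-z\|_z\le t+4\|x-z\|_x\le5t.
\end{equation}
Fix a smooth function $\eta:\R\to[0,1]$ that equals one on $[-1,1]$ and is supported in $[-2,2]$. With the vectors $w_i$ that Lemma~\ref{basis} assigns to $x_a$, put
\[
\eta_a(y)=\prod_{i=1}^d\eta\Big(\frac{\ip{w_i}{y-x_a}}{5t}\Big).
\]
By \eqref{auerbach} and \eqref{cover}, at each point of $\Omega_\delta$ some $\eta_a$ equals one. Also by \eqref{auerbach}, the support of $\eta_a$ lies in the set $\{y:\|y-x_a\|_{x_a}\le1/6\}$, and hence in $\Omega$. Lemma~\ref{slow} now gives
\begin{equation}\label{deriv}
|\partial_v^k\eta_a(y)|\le C\|v\|_y^k\qquad(y\in\Omega,\ k=1,2).
\end{equation}

Each point $y$ lies in at most $C$ of the supports. Indeed, if $y$ is in the support of $\eta_a$, then $\|x_a-y\|_y\le1/3$, and $B_{x_a}$ contains the open $\|\cdot\|_y$-ball of radius $t/2$ around $x_a$. These balls are disjoint, so a comparison of volumes bounds their number.

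Consequently the functions $\psi_a=\eta_a\prod_{b<a}(1-\eta_b)$ also satisfy \eqref{deriv}. Their sum $\psi=1-\prod_a(1-\eta_a)$ takes values in $[0,1]$, has compact support in $\Omega$, and equals one on $\Omega_\delta$. For an admissible function $f$, write
\[
f\psi=\sum_{L\in\mathcal L}g_L,\qquad g_L=f\sum_{a:\,L(x_a)=L}\psi_a .
\]
Each $g_L$, extended by zero, belongs to $C^2(\R^d)$ and satisfies $|g_L|\le1$. The product rule, the bounded overlap and the inequality $|v|\le C\|v\|_y$ give $|\partial_v^2g_L(y)|\le C\|v\|_y^2$.

Let $y$ be in the support of $g_L$. Then $y$ is in the support of some $\eta_a$ with $L(x_a)=L$, and $\|y-x_a\|_{L,x_a}\le1/6$ by \eqref{compare}. This means that
\[
\frac56\le\frac{h_L(u)-\ip yu}{h_L(u)-\ip{x_a}u}\le\frac76\qquad\text{for all }u.
\]
Therefore $y\in L$, $\dist(y,\partial L)\ge\delta/2$, and
\[
\|v\|_y\le2\|v\|_{x_a}\le6d\,\|v\|_{L,x_a}\le7d\,\|v\|_{L,y}.
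\]
So Lemma~\ref{barrier} applies to $g_L/C$. Summing over $L\in\mathcal L$ proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Proposition~\ref{key} with $\delta=J(P)/2$ and $\nu=\mu_P-\lambda$. This gives the required bound for $f\psi$. The function $f(1-\psi)$ is bounded by one and vanishes outside the $n+1$ sets $K_j^{+\delta}\setminus K_j^{-\delta}$. By \eqref{shell}, each of them has Lebesgue measure at most $C\delta$ and $\mu_P$-measure at most $C\delta+2J(P)$. Hence $|E(f(1-\psi),P)|\le CnJ(P)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{grid}]
We start from the sets $K_j$ as given in the statement. Put $\delta=\frac12(dM)^{-d}$, and replace $K_j$ by $\conv(K_j\cap X_M)+\delta B$. The distance from an exterior point to a polytope equals its distance to the affine hull of some face. By \eqref{gram}, scaled by $1/M$, every point of $X_M\setminus K_j$ therefore has distance at least $2\delta$ from $\conv(K_j\cap X_M)$. Thus the new sets contain the same grid points as the old ones. They lie in the cube, and they satisfy $X_M\subseteq\Omega_\delta$.

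We may assume that $g$ is real and $\max|g|=1$. Extend $g$ to the cube as a function of the pattern of membership in the new sets, with value zero on patterns that do not occur in $X_M$. The extension is locally constant on $\Omega$, hence admissible. Since $\psi=1$ on $X_M$, Proposition~\ref{key} gives \eqref{griddual}.

Finally, $\disc$ is the support function of the convex hull of the finitely many vectors $\pm\one_A\in\R^{X_M}$ with $A$ convex. The last assertion therefore follows from \eqref{griddual} by the separation theorem.
\end{proof}

\section{Optimality of the exponent}
\label{sec4}

We now show that the exponent $d$ is optimal in both \eqref{intro1} and \eqref{intro2}. One example serves for both inequalities.

\begin{thm}\label{sharp}
Let $m\ge2$ and $n=2^m$. There are a point set $P$ and a function $f\ge1$, which is the sum of a constant and $dn$ terms $\pm\one_H$ with half-spaces $H$, such that
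\[
\log\frac2{J(P)}\le m^C\qquad\text{and}\qquad|E(1/f,P)|\ge m^{-C}n^dJ(P).
\]
\end{thm}

Here $V_\K(f)\le dn$, and $1/f$ is admissible for $dn$ convex sets. Letting $m\to\infty$ gives the following.

\begin{cor}
Neither the exponent of $n$ in \eqref{intro1} nor the exponent of $1+V_\K(f)/\gamma$ in \eqref{intro2} can be lowered, whatever fixed power of the logarithm is allowed.
\end{cor}

We use a product of Cantor sets in which each factor is stretched much more than the previous ones. This kind of construction goes back to Horton \cite{Hor83}, and products with few points in convex position were constructed in \cite{DDMOPTV}. We need the following stronger property, together with a bound on the coordinates.

\begin{lem}\label{cantor}
Let $m\ge2$ and $n=2^m$. There are an integer $M$ with $\log M\le m^C$ and sets $Y_1,\dots,Y_d\subseteq\{0,\dots,M-1\}$ of $n$ elements each with the following property. On $Y=Y_1\times\dots\times Y_d$, the indicator function of every convex set is a sum of at most $m^C$ terms $\pm\one_R$, where the $R$ are axis-parallel boxes.
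\end{lem}

\begin{proof}
Call a set \emph{short} if its indicator function has such a representation. The exponent $C$ will be increased a number of times that depends only on $d$. For $d=1$, take $Y_1=\{0,\dots,n-1\}$. Now let $d\ge2$, and suppose that $Y'\subseteq\{0,\dots,M'-1\}^{d-1}$ has been constructed. Put $\theta=\frac12(dM')^{-d-1}$. Every polytope $Q$ with vertices in $Y'$ has the following two properties.

(a) \emph{$Q$ has at most $m^C$ faces.} Boxes cut out at most $n^{2d}$ subsets of $Y'$. By induction, convex sets therefore cut out at most $2^{m^C}$ subsets. Different sets of vertices of $Q$ have convex hulls that cut out different subsets, so $Q$ has at most $m^C$ vertices. Each face is determined by at most $d$ of them.

(b) \emph{If $y\in Y'$ lies in the relative interior of $Q$ and $y_0\in Q$, then $y=\theta y_0+(1-\theta)z$ for some $z\in Q$.} The point $z$ defined by this equation lies in the affine hull of $Q$, and $|z-y|\le2\theta|y-y_0|\le(dM')^{-d}$. By \eqref{gram}, this is at most the distance from $y$ to the affine hull of any facet of $Q$.

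Put $b=2/\theta$ and $M=b^m$, so that $M\ge M'$ and $\log M\le m^C$. Define
\[
Y_d=\Big\{\sum_{i=0}^{m-1}e_ib^i:\ e_i\in\{0,1\}\Big\},\qquad Y=Y'\times Y_d.
\]
A \emph{block of level $j$}, where $0\le j\le m$, is a subset of $Y_d$ obtained by fixing the digits $e_i$ with $i\ge j$. Its diameter is at most $\theta b^j$. The maxima of two different blocks of level $j$ differ by at least $b^j$.

We claim that for every convex set $D\subseteq\R^{d-1}$ and every convex function $a:D\to\R$, the set
\[
S=\{(y,t)\in Y:\ y\in D,\ t\ge a(y)\}
\]
is short. We use induction on $\dim D$. The claim is clear if $D\cap Y'$ has at most one point. Otherwise, let $y_0$ minimise $a$ on $D\cap Y'$, and put $a_0=a(y_0)$.

Call a block $I$ with maximum $\beta$ \emph{low} if $\beta<a_0$, and \emph{high} if $\diam I\le\theta(\beta-a_0)$. Every block of level zero is low or high. A block of level $j$ that is neither satisfies $a_0\le\beta<a_0+b^j$, so there is at most one such block on each level. Starting from $Y_d$ and splitting these blocks in two, we partition $Y_d$ into at most $m+1$ low or high blocks. The low blocks do not contribute to $S$.

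Let $I$ be a high block with maximum $\beta$, and put $Q=\conv\{y\in D\cap Y':a(y)\le\beta\}$. Then $y_0\in Q$, $a\le\beta$ on $Q$, and every $(y,t)\in S$ with $t\in I$ has $y\in Q$. If $y\in Y'$ lies in the relative interior of $Q$, then (b) gives
\[
a(y)\le\theta a_0+(1-\theta)\beta\le\beta-\diam I=\min I.
\]
So the part of $S\cap(Y'\times I)$ above the relative interior of $Q$ is the product of a short subset of $Y'$ with $I$. The part above the relative interior of a proper face is short by the induction on the dimension, since intersecting with a box preserves shortness. Adding these parts and using (a), and then adding over the blocks, proves the claim.

As $Y_d$ is symmetric about its midpoint, the claim also holds for the region below a concave function. Finally, any convex set meeting $Y$ agrees on $Y$ with a polytope $\{(y,t):y\in D,\ a(y)\le t\le a'(y)\}$, where $a$ is convex, $a'$ is concave and $a\le a'$. Its indicator function is
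\[
\one_{\{y\in D,\ t\ge a(y)\}}+\one_{\{y\in D,\ t\le a'(y)\}}-\one_{\{y\in D\}},
\]
so it is short.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Take the sets of Lemma~\ref{cantor}, and let $y_{k,1}<\dots<y_{k,n}$ be the elements of $Y_k$. Let $\nu$ give mass $(-1)^{i_1+\dots+i_d}$ to the centre of the cell with lowest vertex $(y_{1,i_1},\dots,y_{d,i_d})/M$. Then $\nu$ has total mass zero, and $|\nu(R)|\le1$ for every box $R$. Hence $\disc(\nu)\le m^C$. Define
\[
f(x)=1+\sum_{k=1}^d\sum_{i=1}^n(-1)^{i-1}\one_{\{x_k\ge y_{k,i}/M\}}.
\]
Each inner sum is zero or one, so $f\ge1$. In the interior of the cell with indices $i_1,\dots,i_d$, the value of $f-1$ is the number of odd indices. Therefore
\[
\int(1/f)_M\,d\nu=\Big(\frac n2\Big)^d\sum_{j=0}^d\binom dj\frac{(-1)^j}{1+j}=\frac{(n/2)^d}{d+1}.
\]
Lemma~\ref{sample} now provides a point set $P$ with $\frac12M^{-d}\le J(P)\le m^CM^{-d}$ and $E(1/f,P)\ge cn^dM^{-d}$. Since $\log M\le m^C$, this proves the theorem.
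\end{proof}

\section{Algebraic structure of $\W$}
\label{sec5}

We now turn to general functions, which may be superpositions of infinitely many convex sets.

\subsection{Reciprocals and smooth compositions}

The following estimate shows that exponentials grow only polynomially in variation.

\begin{thm}\label{exp}
For every real function $f$ on $[0,1]^d$ and every $M\ge2$,
\[
V_M(e^{if})\le C\big(1+V_{M^d}(f)\big)^d(\log M)^{2d+1}.
\]
\end{thm}

It has two consequences, which we derive after its proof.

\begin{cor}\label{algebra}
Let $f_1,\dots,f_k\in\W$, and let $\phi$ be a real $C^\infty$ function on a neighbourhood of the closure of the range of $(f_1,\dots,f_k)$. Then $\phi(f_1,\dots,f_k)\in\W$. In particular, $\W$ is an algebra containing $\VK$, and $f\in\W$ is invertible in $\W$ if and only if $\inf|f|>0$.
\end{cor}

\begin{cor}\label{recip}
If $f\in\VK$ and $|f|\ge\gamma>0$, then \eqref{intro2} holds for every point set $P$.
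\end{cor}

We first treat functions on the grid. We write $e^{ih}$ as an average of functions, each of which depends on few convex sets, and apply Theorem~\ref{grid} to them. The first step of the proof is the usual random construction of an $\eps$-net \cite{HauWel87}.

\begin{lem}\label{poisson}
Let $T\ge1$, and let $h=\alpha_0+\sum_{k\ge1}\alpha_k\one_{A_k}$ be a finite sum on $X_M$, with convex sets $A_k$ and real coefficients satisfying $\sum_{k\ge1}|\alpha_k|\le T$. Then every signed measure $\nu$ on $X_M$ satisfies
\[
\Big|\int e^{ih}\,d\nu\Big|\le CT^d(\log M)^{2d+1}\disc(\nu).
\]
\end{lem}

\begin{proof}
After adding a term with the empty set, we can write $h=\alpha_0+T\,\Ex[\eps\one_A]$, where $(\eps,A)$ is a random pair consisting of a sign and a convex set. For $x,y\in X_M$, let $p(x,y)$ be the probability that $A$ contains exactly one of the two points. Put
\[
\ell=\lceil2d\log M\rceil,\qquad n=\lceil T\ell\rceil,\qquad\tau=T/n\le1/\ell .
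\]

Take $n$ independent copies of $A$. If $p(x,y)>1/T$, then the probability that none of them separates $x$ from $y$ is at most $e^{-n/T}\le M^{-2d}$. There are fewer than $M^{2d}$ such pairs. We can therefore fix convex sets $K_1,\dots,K_n$ such that $p(x,y)\le1/T$ whenever $x$ and $y$ belong to the same sets $K_j$. Choose one representative in each class of grid points that belong to the same sets $K_j$, and write $x'$ for the representative of $x$. Then $p(x,x')\le1/T$.

Next let $(\eps_j,A_j')$, $j\ge1$, be independent copies of $(\eps,A)$, and let $Z$ be an independent Poisson variable with mean $n$. Define the random function
\[
G(x)=e^{ih(x')}\prod_{j=1}^Z\Big(1+i\tau\eps_j\big(\one_{A_j'}(x)-\one_{A_j'}(x')\big)\Big).
\]
For bounded, independent and identically distributed variables $\zeta_j$ that are independent of $Z$, we have $\Ex\prod_{j\le Z}\zeta_j=\exp(n(\Ex\zeta_1-1))$. Hence
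\[
\Ex G(x)=e^{ih(x')}e^{i(h(x)-h(x'))}=e^{ih(x)}.
\]
We have $np(x,x')\le1/\tau$, and $(1+\tau^2)^\ell-1\le2\ell\tau^2$ because $\ell\tau^2\le1$. The same formula thus gives
\[
\Ex|G(x)|^{2\ell}=\exp\Big(np(x,x')\big((1+\tau^2)^\ell-1\big)\Big)\le e^{2\ell\tau}\le e^2 .
\]
Summing over $x$ and using H\"older's inequality, we obtain
\[
\Ex\max_x|G(x)|^2\le(e^2M^d)^{1/\ell}\le C.
\]

For each outcome, the value $G(x)$ depends only on which of the $n+Z$ sets $K_1,\dots,K_n$, $A_1',\dots,A_Z'$ contain $x$. By Theorem~\ref{grid} and the Cauchy--Schwarz inequality,
\begin{align*}
\Big|\int e^{ih}\,d\nu\Big|&\le C(\log M)^{d+1}\disc(\nu)\,\Ex\big[(n+Z)^d\max|G|\big]\\
&\le C(\log M)^{d+1}\disc(\nu)\,\big(\Ex(n+Z)^{2d}\big)^{1/2}.
\end{align*}
The last factor is at most $Cn^d\le CT^d(\log M)^d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exp}]
Put $T=1+2V_{M^d}(f)$. Let $\nu$ be a signed measure on $X_M$ with total mass zero and $\disc(\nu)\le1$. Single points are convex, so Lemma~\ref{sample} applies to $\nu$. By the definition of $V_{M^d}$, it gives
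\[
M^{-d}\Big|\int f_M\,d\nu\Big|\le V_{M^d}(f)\,(M^{-d}+M^{-d}).
\]
Thus $|\int f_M\,d\nu|\le T$ for all such $\nu$. We apply the separation theorem as in the proof of Theorem~\ref{grid}, now in the space of functions on $X_M$ modulo constants. It shows that $h=f_M$ has the form required in Lemma~\ref{poisson}.

Let $P$ be any point set, and now let $\nu$ be the image of $\mu_P-\lambda$ under $x\mapsto[x]$. Applying \eqref{move} to both $\mu_P$ and $\lambda$ gives $\disc(\nu)\le J(P)+C/M$. Let $\omega(x)$ be the difference between the supremum and the infimum of $f$ on the cell containing $x$. Since $|e^{if(x)}-e^{ih([x])}|\le\omega(x)$, Lemma~\ref{poisson} yields
\begin{equation}\label{split}
|E(e^{if},P)|\le CT^d(\log M)^{2d+1}\Big(J(P)+\frac1M\Big)+\int\omega\,d\mu_P+\int\omega\,d\lambda .
\end{equation}

The first integral is the supremum of $E(f,P')-E(f,P'')$, where $P'$ and $P''$ arise from $P$ by moving each point within its cell. By \eqref{move}, these point sets have discrepancy at most $J(P)+C/M$. As $V_M(f)\le T$, we conclude that
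\[
\int\omega\,d\mu_P\le CT\Big(J(P)+\frac1M\Big).
\]
For the point set $X_M$, which has $J(X_M)\le C/M$, the same estimate reads $\int\omega\,d\lambda\le CT/M$. Inserting both bounds into \eqref{split} proves the theorem.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{algebra} and \ref{recip}]
Suppose that $\phi(s)=\int_{\R^k}a(t)e^{i\ip ts}\,dt$ with an integrable function $a$. By Fubini's theorem and Theorem~\ref{exp},
\begin{equation}\label{fourier}
V_M\big(\phi(f_1,\dots,f_k)\big)\le C(\log M)^{2d+1}\int_{\R^k}|a(t)|\Big(1+\sum_{j=1}^k|t_j|\,V_{M^d}(f_j)\Big)^d\,dt.
\end{equation}
In Corollary~\ref{algebra} we may multiply $\phi$ by a cut-off function and assume that it has compact support. Then $a$ decreases rapidly, and \eqref{fourier} is bounded by a constant times a power of $\log M$. The functions $\phi(s_1,s_2)=s_1s_2$ and $\phi(s)=1/s$ give the remaining assertions. The condition $\inf|f|>0$ is necessary because the members of $\W$ are bounded.

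For Corollary~\ref{recip}, fix a smooth function $\phi$ on $\R$ with $\phi(s)=1/s$ for $|s|\ge1$. This function and all its derivatives are square integrable. By Plancherel's theorem and the Cauchy--Schwarz inequality, it has a representation as above with $\int|a(t)|(1+|t|)^d\,dt<\infty$. Now apply \eqref{fourier} to $1/f=\gamma^{-1}\phi(f/\gamma)$ with $M=\lceil2/J(P)\rceil$, and use $V_{M^d}(f)\le V_\K(f)$.
\end{proof}

\subsection{Further properties}

As in \cite{Blu89}, the result on reciprocals leads to a description of the maximal ideals. The deduction is the standard one for algebras of bounded functions.

\begin{prop}\label{ideals}
The maximal ideals of $\W$ are exactly the sets $\{f\in\W:\lim_{\mathcal U}f=0\}$, where $\mathcal U$ is an ultrafilter on $[0,1]^d$.
\end{prop}

\begin{proof}
Each of these sets is the kernel of a homomorphism onto $\R$, and so it is a maximal ideal. Conversely, let $\mathcal I$ be a proper ideal. The sets $\{|f|<\eps\}$ with $f\in\mathcal I$ and $\eps>0$ have the finite intersection property. Otherwise some sum $f_1^2+\dots+f_k^2\in\mathcal I$ would be bounded away from zero, and hence invertible by Corollary~\ref{algebra}. Along any ultrafilter containing these sets, every member of $\mathcal I$ tends to zero.
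\end{proof}

For $\VK$, limits along half-lines were suggested in \cite[Section 5.2]{APST17} as a possible description of the maximal ideals. For $d\ge2$, more general limits are needed.

\begin{ex}
Let $d\ge2$, and let $S$ be a sphere in the cube. Then $\one_S\in\VK$, since $S$ is the difference of a closed and an open ball. A free ultrafilter containing $S$ defines a maximal ideal of $\VK$. This ideal contains the indicator function of every point, so it does not come from evaluation at a point. It does not contain $\one_S$, although $\one_S$ tends to zero at the endpoint of every open half-line.
\end{ex}

We do not claim that the powers of the logarithm in Theorems~\ref{main} and~\ref{exp} are optimal. In our proof, one factor comes from the barrier in Lemma~\ref{barrier}, and $d$ factors come from the radii in Lemma~\ref{basis}. The further $d$ factors in Theorem~\ref{exp} come from the sample size in Lemma~\ref{poisson}.

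\end{document}
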